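\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[A short proof of automorphic equivalence]
{A Short Proof of Automorphic Equivalence\\
for Gapped Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Michalakis, Nachtergaele and Sims proved that, along a uniformly
gapped curve of quantum spin Hamiltonians, the sets of infinite-volume ground
states are related by automorphisms which are generated by an almost
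exponentially decaying interaction and obey a Lieb-Robinson bound. We give a
short, self-contained proof of this theorem. All locality estimates come from
one lemma, which compares a dynamics with its restriction to a subset of the
lattice and is proved directly by Gronwall's inequality. We write the
generator of the spectral flow as an interaction whose terms inside a volume
do not depend on that volume, so that the same lemma also gives the
thermodynamic limit. The Lieb-Robinson bound is a corollary and is never used
as an input.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classification of gapped phases of quantum matter starts from the idea
that ground states joined by a curve of gapped Hamiltonians should differ
only by a quasi-local transformation \cite{CGW}. For infinite spin systems,
this idea was made into a theorem by Bachmann, Michalakis, Nachtergaele and
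Sims \cite[Theorem 5.5]{BMNS}. Consider Hamiltonians
\[
H_\Lambda(s)=\sum_{Z\subset\Lambda}\Phi(Z,s),\qquad 0\le s\le 1,
\]
with an exponentially decaying interaction, and suppose that a group of
eigenvalues stays isolated by a gap, uniformly in $s$ and along a sequence of
volumes. Then the sets $\cS(s)$ of thermodynamic limits of the corresponding
states satisfy
\[
\cS(s)=\cS(0)\circ\alpha_s .
\]
Here $\alpha_s$, the \emph{spectral flow}, is an automorphism of the
quasi-local algebra. It is generated by an interaction with almost
exponential decay, and it obeys a Lieb-Robinson bound. Our purpose is to
give a simpler proof of this statement, which appears below as
Theorem~\ref{thm:main}.

The flow goes back to the quasi-adiabatic continuation of Hastings and Wen
\cite{H04,HW}. Osborne \cite{Os} made it exact by using a weight function
with compactly supported Fourier transform, and Hastings \cite{H10} obtained
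almost exponential decay from a construction of Ingham \cite{In}. In finite
volume the algebra is brief. The length of the proof in \cite{BMNS} comes
from locality. A Lieb-Robinson bound \cite{LR} for the physical dynamics is
converted into local approximations by partial traces. These are assembled
into an interaction on enlarged sets, whose norm requires a counting
argument, and a second Lieb-Robinson bound is proved for its flow. As the
interaction depends on the volume, one must then construct the infinite-volume
physical dynamics, show that the interactions converge, and deduce that their
flows converge. Nachtergaele, Sims and Young \cite{NSY} developed this route
into a general theory, which needs no regularity of the volumes and covers
more models; see also the review \cite{N22}, and \cite{TW} for long-range
interactions. The results of Moon and Ogata \cite{MO} and of Becker, Teufel
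and Wesle \cite{BTW} have a different hypothesis, namely a given
differentiable curve of gapped states of the infinite system.

We replace the steps just listed by two observations. The first is that the
difference between a dynamics and its restriction to a subset satisfies a
closed integral inequality. Gronwall's inequality therefore bounds it
directly (Lemma~\ref{lem:compare}), with no commutator bound to be proved
first. The second is that, if the generator of the spectral flow is expanded
by restricting the \emph{Hamiltonian} to larger and larger balls, then the
terms supported inside a volume are \emph{equal} to those of the infinite
system. There is then no convergence of interactions to prove. The decay of
the generator, the thermodynamic limit and the Lieb-Robinson bound become
three applications of one lemma.

Several ingredients are borrowed. Section~\ref{sec:transport} is a
finite-dimensional version of known arguments \cite{In,Os,H10,BMNS}. The
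expansion over restricted Hamiltonians is due to Osborne \cite{Os}, who used
it for finite-range interactions on a finite lattice and estimated it by a
Lieb-Robinson bound. His is the earlier argument closest to ours. Estimates
like Lemma~\ref{lem:compare}(i) are well known as consequences of
Lieb-Robinson bounds \cite{NOS,NSY}. Our interaction norms, and the device of
removing a norm-preserving term from a differential equation, come from the
proofs of those bounds \cite{HK,NOS}. Comparing partial dynamics through
their equations of motion is the traditional method for infinite classical
systems, see e.g.\ \cite{LLL}. What we contribute is the direct proof of
Lemma~\ref{lem:compare} and the reduction of the whole theorem to it. No
result from the works cited is used in the proof.

Section~\ref{sec:transport} constructs the spectral flow for matrices, and
Section~\ref{sec:compare} proves the comparison lemma. In
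Section~\ref{sec:interaction} we write the generator as an interaction.
Section~\ref{sec:limit} contains the main theorem and ends with a comparison
of its statement with that of \cite{BMNS}.

\section{Transport of an isolated spectral subspace}\label{sec:transport}

Let $K(t)$ be a bounded measurable family of Hermitian matrices, and let
$U(t,u)$ be the unitary solution of $\partial_tU(t,u)=iK(t)U(t,u)$ with
$U(u,u)=1$. Solutions of such equations are understood to be Lipschitz, with
the equation holding almost everywhere. We call
$\beta_{u,t}(A)=U(t,u)^*AU(t,u)$ the \emph{flow generated by} $K$. It
satisfies
\begin{equation}\label{eq:flow}
\beta_{u,t}\circ\beta_{t,t'}=\beta_{u,t'},\qquad
\partial_t\beta_{u,t}(A)=i\beta_{u,t}\big([A,K(t)]\big).
\end{equation}
For constant $K=H$ one has $\beta_{0,-t}(A)=e^{itH}Ae^{-itH}$.

To express almost exponential decay, set
\[
\phi(r)=\frac{r}{\ln^2(e^2+r)},\qquad r\ge0 .
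\]
This function is increasing, and it is subadditive because $\phi(r)/r$
decreases. Let $\cD$ be the class of measurable $f:[0,\infty)\to[0,\infty)$
such that $fe^{k\phi}$ is bounded for every $k>0$. Note that
$\ln r\ll\phi(r)\ll r$ as $r\to\infty$, and that
$\phi(r)\le\lceil1/\theta\rceil\phi(\theta r)$ for $\theta>0$. Hence $\cD$
contains $e^{-\theta r}$ and is closed under sums, and if $f\in\cD$, then so
are
\begin{equation}\label{eq:closure}
f(\theta r),\qquad (1+r)^pf(r),\qquad \int_r^\infty f(t)\,dt,\qquad
\sum_{n\ge r}f(n).
\end{equation}

\begin{lemma}\label{lem:weight}
For every $\gamma>0$ there is an even function $w\ge0$, whose restriction to
$[0,\infty)$ is in $\cD$, such that $\int w(t)\,dt=1$ and
$\int w(t)e^{iEt}\,dt=0$ for all real $E$ with $|E|\ge\gamma$.
\end{lemma}

\begin{proof}
Let $b_n=b/(n\ln^{3/2}(n+1))$, with $b$ chosen so that
$\sum_{n\ge1}b_n=\gamma/3$, and put
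\[
q_N(t)=\prod_{n=1}^N\Big(\frac{\sin b_nt}{b_nt}\Big)^2 .
\]
This is the Fourier transform of a convolution of uniform distributions,
which is supported in $[-2\gamma/3,2\gamma/3]$. So
$\int q_N(t)e^{iEt}dt=0$ for $|E|\ge\gamma$. The $q_N$ are integrable and
decrease to a limit $q$, which has the same property by dominated
convergence. Since $\sum b_n^2<\infty$, $q$ is positive near $0$, and we set
$w=q/\int q$. Given $k>0$, take $N=\lceil k\phi(t)\rceil$. Then
$N\ln^{3/2}(N+1)=o(t)$, so $b_1t\ge\dots\ge b_Nt\ge e$ for large $t$. For
such $t$ we get $q(t)\le e^{-2N}\le e^{-k\phi(t)}$.
\end{proof}

From now on $\gamma$ and $w$ are fixed.

\begin{assumption}\label{ass:gap}
$H(s)$, $s\in[0,1]$, is a differentiable family of Hermitian matrices with
bounded derivative. There are bounded intervals $I(s)$, with continuous
endpoints, such that every eigenvalue of $H(s)$ outside $I(s)$ has distance
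at least $\gamma$ from $I(s)$.
\end{assumption}

\begin{prop}\label{prop:transport}
Under Assumption~\ref{ass:gap}, let $P(s)$ be the spectral projection of
$H(s)$ for $I(s)$. The flow $\alpha_{u,s}$ generated by
\begin{equation}\label{eq:D}
D(s)=\int_\bR dt\,w(t)\int_0^t dt'\,e^{it'H(s)}H'(s)e^{-it'H(s)}
\end{equation}
satisfies $\alpha_{u,s}(P(s))=P(u)$ for all $u,s\in[0,1]$.
\end{prop}

\begin{proof}
Locally in $s$, $P(s)$ is the integral of the resolvent over a fixed contour,
so it is differentiable and Lipschitz. Fix $s$ and an orthonormal eigenbasis
of $H(s)$. Write $E_j$ and $p_j\in\{0,1\}$ for the eigenvalues of $H(s)$ and
$P(s)$. Differentiating $P^2=P$ and $[H,P]=0$ gives
\[
P'_{jl}=(p_j+p_l)P'_{jl},\qquad (E_j-E_l)P'_{jl}=(p_j-p_l)H'_{jl}.
\]
If $p_j=p_l$, then $P'_{jl}=0=[D,P]_{jl}$. Otherwise $E=E_j-E_l$ satisfies
$|E|\ge\gamma$, so that
\[
D_{jl}=H'_{jl}\int w(t)\,\frac{e^{iEt}-1}{iE}\,dt=\frac{i}{E}H'_{jl},
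\qquad i[D,P]_{jl}=i(p_l-p_j)D_{jl}=P'_{jl}.
\]
Thus $P'=i[D,P]$, and $s\mapsto\alpha_{u,s}(P(s))$ is constant by
\eqref{eq:flow}.
\end{proof}

\section{Restricted dynamics and quasi-locality}\label{sec:compare}

\subsection{The setting}

Let $(\Gamma,d)$ be a countable metric space whose closed balls satisfy
\begin{equation}\label{eq:balls}
|B_r(x)|\le\kappa(1+r)^\nu,\qquad x\in\Gamma,\ r\ge0,
\end{equation}
for some $\kappa,\nu>0$. Each site carries a finite-dimensional Hilbert
space, with no uniform bound on the dimensions. We write $\cA_X$ for the
matrix algebra of a finite set $X$, and $\cA$ for the norm completion of the
union of these algebras.

An \emph{$F$-function} is a non-increasing $G:[0,\infty)\to(0,\infty)$ such
that, for some $C_G<\infty$ and all $x,y\in\Gamma$,
\[
\|G\|:=\sup_{x'\in\Gamma}\sum_{z\in\Gamma}G(d(x',z))<\infty,\qquad
\sum_{z\in\Gamma}G(d(x,z))G(d(z,y))\le C_G\,G(d(x,y)).
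\]
If $\psi\ge0$ is non-decreasing and subadditive, then $e^{-\psi}G$ is again
an $F$-function, by the triangle inequality. We abbreviate
$G(X,Y)=\sum_{x\in X}\sum_{y\in Y}G(d(x,y))$.

An \emph{interaction} $\Theta$ assigns to each non-empty finite
$Z\subset\Gamma$ a self-adjoint $\Theta(Z,t)\in\cA_Z$, which may depend
measurably on a parameter $t$ in an interval. Its norm is
\[
\|\Theta\|_G=\sup_{x,y\in\Gamma}\frac1{G(d(x,y))}\sum_{Z\ni x,y}\sup_t\|\Theta(Z,t)\| .
\]
For any $V\subset\Gamma$, the \emph{restriction} $\Theta|_V$ keeps the terms
with $Z\subset V$ and sets the others to zero. We call $\Theta$ \emph{finite}
if it has finitely many non-zero terms. In that case its flow is the flow
generated by $\sum_Z\Theta(Z,t)$, which acts by inner automorphisms of $\cA$.

\subsection{The comparison lemma}

\begin{lemma}\label{lem:compare}
Let $G$ be an $F$-function, $\Theta$ a finite interaction with
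$\|\Theta\|_G\le M<\infty$, and $V\subset\Gamma$. Let $\beta$ and $\beta^V$
be the flows of $\Theta$ and $\Theta|_V$, and put
\begin{equation}\label{eq:g}
g(t)=C_G^{-1}\big(e^{2MC_G|t|}-1\big).
\end{equation}
\begin{enumerate}
\item For every finite $X$ and $A\in\cA_X$,
\[
\|\beta_{u,t}(A)-\beta^V_{u,t}(A)\|\le g(t-u)\,\|A\|\,G(X,V^c).
\]
\item For every finite, parameter-independent interaction $\Xi$ and every
$x\in\Gamma$,
\[
\sum_{Z\ni x}\big\|\beta_{u,t}(\Xi(Z))-\beta^V_{u,t}(\Xi|_V(Z))\big\|
\le e^{2MC_G|t-u|}\,\|\Xi\|_G\,G(\{x\},V^c).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $V\ne\Gamma$. Fix $u$ and drop it from the notation. Choose a
finite $\Lambda$ containing $X$ and all sets on which $\Theta$ or $\Xi$ is
non-zero. Let $m(t)$ be the least number such that
\[
\|\beta_t(A)-\beta^V_t(A)\|\le m(t)\|A\|\,G(Z,V^c)
\quad\text{for all non-empty }Z\subset\Lambda\text{ and }A\in\cA_Z .
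\]
There are finitely many such $Z$, and $G(Z,V^c)>0$, so $m$ is finite and
continuous. Separating the terms with $Z\not\subset V$ from the others, we
find
\begin{align}
\sum_{Z\ni x}\big\|\beta_t(\Xi(Z))-\beta^V_t(\Xi|_V(Z))\big\|
&\le\sum_{y\notin V}\Big(\sum_{Z\ni x,y}\|\Xi(Z)\|
 +m(t)\sum_{z\in\Gamma}G(d(z,y))\sum_{Z\ni x,z}\|\Xi(Z)\|\Big)\notag\\
&\le\|\Xi\|_G\,\big(1+C_Gm(t)\big)\,G(\{x\},V^c).\label{eq:onesite}
\end{align}
Both claims therefore follow once we show that $m(t)\le g(t-u)$.

Let $Y\subset\Lambda$ be non-empty and $A\in\cA_Y$. Define
\[
L(t)=\sum_{Z\cap Y\ne\emptyset}\beta_t(\Theta(Z,t)),\qquad
L^V(t)=\sum_{Z\cap Y\ne\emptyset}\beta^V_t(\Theta|_V(Z,t)).
\]
The estimate \eqref{eq:onesite} holds equally with $\Theta(\cdot,t)$ in place
of $\Xi$. Summing it over $x\in Y$ gives
\begin{equation}\label{eq:LL}
\|L(t)-L^V(t)\|\le M\big(1+C_Gm(t)\big)G(Y,V^c).
\end{equation}
Terms that do not meet $Y$ commute with $A$. So by \eqref{eq:flow}, the
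difference $f(t)=\beta_t(A)-\beta^V_t(A)$ satisfies
\[
f'=i[\beta_t(A),L]-i[\beta^V_t(A),L^V]
=i[f,L^V]+i[\beta_t(A),L-L^V].
\]
Let $T$ be the unitary solution of $T'=iTL^V$ with $T(u)=1$. Then
$(TfT^*)'=iT[\beta_t(A),L-L^V]T^*$, which has norm at most
$2\|A\|\,\|L-L^V\|$. We integrate from $f(u)=0$, insert \eqref{eq:LL}, and
take the supremum over $Y$ and $A$. The result is
\[
m(t)\le2M\,\Big|\int_u^t\big(1+C_Gm(t')\big)\,dt'\Big| .
\]
By Gronwall's inequality, $1+C_Gm(t)\le e^{2MC_G|t-u|}$, as required.
\end{proof}

\begin{cor}[Lieb-Robinson bound]\label{cor:LR}
In the setting of Lemma~\ref{lem:compare}, let $X,Y$ be disjoint finite sets,
$A\in\cA_X$ and $B\in\cA_Y$. Then
\begin{equation}\label{eq:LR}
\|[\beta_{u,t}(A),B]\|\le2\|A\|\|B\|\min\big\{1,\ g(t-u)\,G(X,Y)\big\}.
\end{equation}
\end{cor}

\begin{proof}
For $V=Y^c$, the observable $\beta^V_{u,t}(A)$ commutes with $B$. Now apply
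Lemma~\ref{lem:compare}(i).
\end{proof}

\section{The generator of the spectral flow as an interaction}
\label{sec:interaction}

\begin{assumption}\label{ass:phi}
$\Phi$ is an interaction whose terms $\Phi(Z,s)$ are differentiable in
$s\in[0,1]$. For some $F$-function $F$ and some $a>0$, with
$F_a(r)=e^{-ar}F(r)$, we have $\|\Phi\|_{F_a}+\|\Phi'\|_{F_a}<\infty$.
\end{assumption}

For finite $\Lambda$, let $D_\Lambda(s)$ be the operator \eqref{eq:D} for
$H_\Lambda(s)=\sum_{Z\subset\Lambda}\Phi(Z,s)$, and let
$\alpha^\Lambda_{u,s}$ be its flow. These definitions make sense whether or
not $H_\Lambda(s)$ has a gap, and no gap is used in this section. Sharing
each term of $H'_\Lambda(s)$ equally among its sites, we have
$D_\Lambda=\sum_{x\in\Lambda}D_{x,\Lambda}$, where
\begin{equation}\label{eq:Dx}
D_{x,\Lambda}(s)=\int_\bR dt\,w(t)\int_0^tdt'
\sum_{Z:\,x\in Z\subset\Lambda}\frac1{|Z|}\,
e^{it'H_\Lambda(s)}\Phi'(Z,s)e^{-it'H_\Lambda(s)} .
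\end{equation}
This is a self-adjoint element of $\cA_\Lambda$, and it is zero for
$x\notin\Lambda$.

Now let $\Lambda\subset\Gamma$ be finite or infinite. For $x\in\Gamma$ and
integers $n\ge0$, with $B_{-1}(x)=\emptyset$, define
\begin{equation}\label{eq:Psi}
\Delta^\Lambda_{x,n}=D_{x,\Lambda\cap B_n(x)}-D_{x,\Lambda\cap B_{n-1}(x)},
\qquad
\Psi_\Lambda(Z,s)=\sum_{(x,n):\,B_n(x)=Z}\Delta^\Lambda_{x,n}(s).
\end{equation}
In the last sum, each $x\in Z$ contributes at most one non-zero term, and that
term lies in $\cA_Z$. So $\Psi_\Lambda$ is an interaction. We write
$\Psi=\Psi_\Gamma$.

\begin{prop}\label{prop:interaction}
Under Assumption~\ref{ass:phi}, the following hold.
\begin{enumerate}
\item If $\Lambda$ is finite, then $\Psi_\Lambda$ is finite and its flow is
$\alpha^\Lambda$.
\item If $V\subset\Lambda$, then $\Psi_\Lambda|_V=\Psi|_V$.
\item There is an $\eta\in\cD$ such that, for all $\Lambda\subset\Gamma$ and
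$y,z\in\Gamma$,
\[
\sum_{Z\ni y,z}\sup_s\|\Psi_\Lambda(Z,s)\|\le\eta(d(y,z)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) $\Delta^\Lambda_{x,n}$ vanishes if $x\notin\Lambda$ or if
$\Lambda\subset B_{n-1}(x)$. The sum over $n$ telescopes to $D_{x,\Lambda}$,
so $\sum_Z\Psi_\Lambda(Z,s)=D_\Lambda(s)$.

(ii) If $B_n(x)\subset\Lambda$, then
$\Delta^\Lambda_{x,n}=\Delta^\Gamma_{x,n}$ by definition.

(iii) Fix $M>0$ with $M\ge\|\Phi\|_{F_a}$, and put $v=2MC_{F_a}$. For fixed
$s$, apply Lemma~\ref{lem:compare}(ii) with
\[
G=F_a,\qquad \Theta=\Phi(\cdot,s)|_{\Lambda\cap B_n(x)},\qquad
\Xi=\Phi'(\cdot,s)|_{\Lambda\cap B_n(x)},\qquad V=B_{n-1}(x).
\]
Here $F_a(\{x\},V^c)\le\|F\|e^{-a(n-1)}$. Hence the sums over $Z$ in
\eqref{eq:Dx} for the two terms of $\Delta^\Lambda_{x,n}$ differ in norm by at
most $\|\Phi'\|_{F_a}\|F\|e^{v|t'|-a(n-1)}$. Each of the two sums also has
norm at most $\|\Phi'\|_{F_a}F(0)\le\|\Phi'\|_{F_a}\|F\|$. With
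$c=2e^a\|F\|\|\Phi'\|_{F_a}$ we obtain
\[
\|\Delta^\Lambda_{x,n}(s)\|\le c\,\epsilon(n),\qquad
\epsilon(r)=\int_\bR|t|\,w(t)\min\{1,e^{v|t|-ar}\}\,dt .
\]
Splitting the integral at $|t|=ar/(2v)$ gives
\begin{equation}\label{eq:eps}
\epsilon(r)\le e^{-ar/2}\int_\bR|t|\,w(t)\,dt+2\int_{ar/(2v)}^\infty t\,w(t)\,dt .
\end{equation}
Finally, if $y,z\in B_n(x)$, then $x\in B_n(y)$ and $n\ge d(y,z)/2$. By
\eqref{eq:balls}, the claimed bound holds with
\begin{equation}\label{eq:eta}
\eta(r)=c\,\kappa\sum_{n\ge r/2}(1+n)^\nu\epsilon(n),
\end{equation}
and $\eta\in\cD$ by Lemma~\ref{lem:weight} and \eqref{eq:closure}.
\end{proof}

\section{The infinite system and equivalence of gapped ground states}
\label{sec:limit}

\subsection{The main theorem}

For $k\ge0$ let
\[
G_k(r)=(1+r)^{-\nu-2}e^{-k\phi(r)} .
\]
These are $F$-functions. Indeed, $\|G_0\|<\infty$ by \eqref{eq:balls}. One of
$d(x,z)$, $d(z,y)$ is at least $d(x,y)/2$, so one can take
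$C_{G_0}=2^{\nu+3}\|G_0\|$. The case $k>0$ follows since $\phi$ is increasing
and subadditive.

\begin{assumption}\label{ass:volumes}
$(\Lambda_n)$ is an increasing sequence of finite sets with union $\Gamma$.
Each family $H_{\Lambda_n}(s)$ satisfies Assumption~\ref{ass:gap} with the
same $\gamma$, for intervals $I_n(s)$ that contain at least one eigenvalue.
\end{assumption}

Let $P_n(s)$ be the corresponding spectral projection, and let $\cS_n(s)$ be
the set of states $\omega$ on $\cA$ with $\omega(P_n(s))=1$. These are the
extensions to $\cA$ of the density matrices supported in the range of
$P_n(s)$. Let $\cS(s)$ be the set of weak-$*$ limits of sequences
$\omega_j\in\cS_{n_j}(s)$ with $n_j\to\infty$. Such limits are determined on
local observables, so the choice of extensions plays no role.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:phi} and~\ref{ass:volumes} hold. There is a strongly
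continuous cocycle $(\alpha_{u,s})_{u,s\in[0,1]}$ of automorphisms of $\cA$
with the following properties.
\begin{enumerate}
\item It is the thermodynamic limit of the spectral flows, and it is
generated by $\Psi$. That is, if $\beta^V$ is the flow of $\Psi|_V$, then
\[
\alpha_{u,s}(A)=\lim_{\Lambda\uparrow\Gamma}\alpha^\Lambda_{u,s}(A)
=\lim_{V\uparrow\Gamma}\beta^V_{u,s}(A)
\]
for all $A\in\cA$, uniformly in $u$ and $s$. The limits are in norm, along
the net of finite subsets of $\Gamma$.
\item For every $k\ge0$,
$\|\Psi\|_{G_k}\le\sup_{\Lambda\subset\Gamma}\|\Psi_\Lambda\|_{G_k}<\infty$.
\item For every $F$-function $G$ with $\|\Psi\|_G<\infty$, the cocycle
$\alpha$ satisfies the Lieb-Robinson bound \eqref{eq:LR} with
$M=\|\Psi\|_G$. Likewise, $\alpha^\Lambda$ satisfies it with
$M=\|\Psi_\Lambda\|_G$ whenever this norm is finite.
\item For all $s\in[0,1]$, with $\alpha_s=\alpha_{0,s}$,
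\[
\cS(s)=\cS(0)\circ\alpha_s .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Property (ii) is Proposition~\ref{prop:interaction}(iii).

For (i), let $V\subset\Lambda$ be finite and $A\in\cA_X$. By
Proposition~\ref{prop:interaction}, $\alpha^\Lambda$ is the flow of
$\Psi_\Lambda$ and $\beta^V$ is the flow of $\Psi_\Lambda|_V$. So
Lemma~\ref{lem:compare}(i), with $G=G_0$ and
$M=\sup_\Lambda\|\Psi_\Lambda\|_{G_0}$, gives
\begin{equation}\label{eq:cauchy}
\|\alpha^\Lambda_{u,s}(A)-\beta^V_{u,s}(A)\|\le g(1)\,\|A\|\,G_0(X,V^c).
\end{equation}
The right side does not depend on $\Lambda$, $u$ or $s$, and tends to zero as
$V\uparrow\Gamma$. Hence $\alpha^\Lambda_{u,s}(A)$ is uniformly Cauchy. Its
limit $\alpha_{u,s}(A)$ also obeys \eqref{eq:cauchy}, and is therefore the
limit of $\beta^V_{u,s}(A)$ as well. All the maps are isometries, so both
limits extend to every $A\in\cA$. They define $*$-endomorphisms which are
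strongly continuous in $(u,s)$. Strong limits of isometries respect
composition, so $\alpha_{u,s}\circ\alpha_{s,t}=\alpha_{u,t}$. In particular,
$\alpha_{u,s}$ is an automorphism with inverse $\alpha_{s,u}$.

For (iii), apply Corollary~\ref{cor:LR} to $\Psi_\Lambda$ and to $\Psi|_V$,
and in the second case let $V\uparrow\Gamma$.

For (iv), let $\omega\in\cS(u)$ be the limit of $\omega_j\in\cS_{n_j}(u)$, and
write $\alpha^j=\alpha^{\Lambda_{n_j}}_{u,s}$. By
Proposition~\ref{prop:transport},
$\omega_j\circ\alpha^j\in\cS_{n_j}(s)$. For every $A\in\cA$,
\[
|\omega_j(\alpha^j(A))-\omega(\alpha_{u,s}(A))|
\le\|\alpha^j(A)-\alpha_{u,s}(A)\|+|(\omega_j-\omega)(\alpha_{u,s}(A))|
\longrightarrow0 .
\]
Thus $\cS(u)\circ\alpha_{u,s}\subset\cS(s)$. Exchanging $u$ and $s$ gives the
opposite inclusion.
\end{proof}

\subsection{Relation to the original statement}

The hypotheses of \cite[Theorem 5.5]{BMNS} imply ours. They also include
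three conditions that were not needed above. One is a finite norm for
$|Z|\Phi'(Z,s)$, and another is a growth condition on the volumes
$\Lambda_n$. The third is that $u_\delta(r)/F(r)$ be bounded for large $r$,
for some $\delta\in(0,2/7)$, where $u_\lambda(r)=e^{-\lambda r/\ln^2r}$.

The conclusion in \cite{BMNS} is expressed with the $F$-function
\[
F_\Psi(r)=u_\mu\big(\max\{e^2,\theta r\}\big)\,F(\theta r),\qquad
\theta=\frac{\gamma}{8v_a},\quad 0<\mu<\tfrac27-\delta,
\]
where $v_a$ is a Lieb-Robinson velocity for $\Phi$. By the third condition,
$F_\Psi(r)$ is at least a constant times $u_{\mu+\delta}(\theta r)$ for large
$r$. Since $\theta r/\ln^2(\theta r)\sim\theta\phi(r)$ and $F_\Psi$ is
positive and non-increasing, $G_k/F_\Psi$ is bounded for every
$k>\theta(\mu+\delta)$. Part (ii) of Theorem~\ref{thm:main} thus gives
$\sup_{\Lambda\subset\Gamma}\|\Psi_\Lambda\|_{F_\Psi}<\infty$, whatever the
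value of $v_a$. Part (iii) with $G=F_\Psi$ is then the Lieb-Robinson bound of
\cite[Theorems 4.5 and 5.5]{BMNS}, with the same form and numerical
constants. Together with (i) and (iv), this is the full theorem.

\begin{rem}
Two points in the wording of \cite{BMNS} (we follow the numbering of the
arXiv version) call for comment. First, the finite-volume states are
described there as mixtures of eigenstates with energy in $I(s)$. This has to
mean all states supported in the spectral subspace, as above. Under the
narrower reading, the sets would fail to be affinely isomorphic as soon as a
degenerate level splits inside $I(s)$.

Second, a variant of \eqref{eq:LR} for overlapping supports is printed there,
with $C_G^{-1}e^{2MC_G|s|}$ in place of $g(s)$. At $s=0$ it fails for two
anticommuting spin matrices at one site, because $C_G>G(0)$ when
$|\Gamma|\ge2$. We state the bound for disjoint supports, as is done in
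\cite{N22}. For overlapping supports one has the trivial bound
$2\|A\|\|B\|$.
\end{rem}

\begin{rem}
Our weight decays a little faster than the one in \cite[Lemma 2.3]{BMNS},
which is why no constants had to be tracked. The proof also applies to that
weight, and hence to the very automorphisms constructed in \cite{BMNS}, since
the rate of decay of $w$ enters only through \eqref{eq:eps}. For that weight
one has $w(t)=O(t\,u_{2/7}(\gamma t))$. With the usual velocity $v_a=v/a$,
\eqref{eq:eps} and \eqref{eq:eta} then give
$\eta(r)=O(u_\lambda(\gamma r/(4v_a)))$ for every $\lambda<2/7$. This is
$O(F_\Psi)$, and it is $O(G_k)$ for small $k\ge0$. So
Theorem~\ref{thm:main} remains valid, with (ii) holding for these functions.
\end{rem}

\end{document}
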